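\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LIM}{LIM}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\overline{\mathcal{F}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The basic index theorem]{A correction and a short proof of the\\
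basic index theorem for Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12, 58J20, 58J28}
\keywords{foliation, basic index, eta invariant, transversally elliptic}

\begin{abstract}
We give a direct heat equation proof of an index formula for basic Dirac
operators on arbitrary Riemannian foliations. Like the formula of Br\"uning,
Kamber and Richardson, it consists of an Atiyah--Singer integral over the
desingularized principal stratum and an eta term for each singular stratum.
Their formula is false as stated, as a suspension of $\mathbb{CP}^2$ shows.
The repair is to twist by the eigenbundles of the operator on the normal
spheres. For closed singular strata nothing else changes, and we recover
their formula under an explicit condition on these bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a Riemannian foliation of a closed connected manifold $M$, and
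let $D_b^E$ be a basic Dirac operator on a graded Clifford bundle $E$.
El~Kacimi \cite{EK} proved that $D_b^E$ is Fredholm on basic sections and
asked for a formula for its index. The leaf closures divide $M$ into a
principal stratum $M_0$ and singular strata $M_1,\dots,M_\ell$. Suppose that
near each singular $M_j$ the operator is homotopic to the product of a
constant coefficient normal operator and an operator $D_j$ on the stratum.
Br\"uning, Kamber and Richardson \cite[Theorem 6.1]{BKR} state that
\begin{align}
\ind_b(D_b^E)&=\int_{\widetilde M_0/\Fb}A_0+\sum_{j=1}^{\ell}\beta(M_j),
\label{index}\\
\beta(M_j)&=\frac12\sum_\tau
\frac{-\eta(D_j^{S,\tau})+h(D_j^{S,\tau})}{n_\tau\rank W^\tau}
\int_{\widetilde M_j/\Fb}A_j^\tau .\label{printed}
\end{align}
Tildes denote desingularization, and $D_j^S$ is the spherical part of the
normal operator. The terms $A_0$ and $A_j^\tau$ are Atiyah--Singer
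integrands, the latter for $D_j$ twisted by a fixed bundle $W^\tau$ attached
to an isotropy representation $\tau$. They deduce the formula from the
equivariant index theorem of \cite{BKR2}.

This statement cannot be proved as it stands, because it is false: Section
\ref{curved} gives a counterexample. Our main result (Theorem \ref{main}) is
that \eqref{index} holds for every Riemannian foliation and every basic Dirac
operator, with no product hypothesis, if \eqref{printed} is replaced by
\begin{equation}\label{beta}
\beta(M_j)=\frac12\LIM\bigl(-\eta_j(t)+h_j(t)\bigr),\qquad
\eta_j(t)=\sum_{\lambda>0}\erfc(\lambda\sqrt t)
\int_{\widetilde M_j/\Fb}\str K_{j,\lambda}(t,y,y).
\end{equation}
Here $K_{j,\lambda}$ is the heat kernel of the operator on the stratum with
coefficients in the $\lambda$-eigenbundle of the spherical operator, $h_j$ is
a similar term for zero modes, and $\LIM$ is the constant term as $t\to0$.

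The two formulas are related as follows. If the singular strata are closed,
\eqref{beta} applies to the very operators and desingularization used in
\cite{BKR}. It becomes \eqref{printed} with the eigenbundles in place of the
$W^\tau$ (Theorem \ref{closed}), and it gives \eqref{printed} itself whenever
that substitution is harmless (Corollary \ref{recover}). If one singular
stratum lies in the closure of another, the value assigned to the right side
of \eqref{index} in \cite{BKR} depends on choices left open there (Section
\ref{incident}). In this case our formula uses the spherical operator that
the desingularization actually produces, and the constant term is taken after
multiplication. We do not prove a factorized form like \eqref{printed} in
this case.

The proof has two steps. We first deform the operator, without leaving the
closed basic manifold, until it splits into anticommuting parts on a disc
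bundle over each stratum. The McKean--Singer supertrace is then a sum over
these disc bundles and their complement, and each disc bundle is handled by
one calculation on a half-line. We need no doubling, no asymptotic expansion
of equivariant heat kernels, and no theorem of \cite{BKR} or \cite{BKR2}.

Several ideas are borrowed. The passage to a compact group action is due to
Molino \cite{Mo} and El~Kacimi \cite{EK}, and we use it in the form given in
\cite{BKR}. The shape of the formula and the use of cylindrical necks come
from \cite{BKR,BKR2}; for the underlying resolution see also Albin and
Melrose \cite{AM}. The anticommuting splitting is the one behind the
multiplicative property of the index \cite{A}, and the half-line calculation
is that of Atiyah, Patodi and Singer \cite{APS1}. That the curvature of a
fibration enters its eta invariant is familiar from the eta forms of Bismut
and Cheeger \cite{BC}, from their use on stratified spaces \cite{AGR}, and
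from computations on circle bundles \cite{Ni,Sa}. Index formulas of a
different kind are known for compact leaves \cite{Ka} and, under further
assumptions, for abelian Molino sheaf \cite{GL}.

Section \ref{equivariant} contains the reduction to a group action and a
locality lemma. The deformation is constructed in Section \ref{desing}, and
the supertrace over a disc bundle is computed in Section \ref{contribution}.
The index theorem follows in Section \ref{theorem}, and the two examples are
in Section \ref{examples}.

\section{Basic Dirac operators and equivariant theory}\label{equivariant}

\subsection{Molino theory}\label{molino}
Let $Q=TM/T\F$ have rank $q$. The bundle $E=E^+\oplus E^-$ is foliated and
Hermitian. It has a basic metric connection that preserves the grading, and a
parallel, odd, skew-adjoint Clifford multiplication $c$ by $Q$. On basic
sections, $D_b^E$ is $\sum_i c(e_i)\nabla_{e_i}$ plus a basic endomorphism.

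Let $\widehat M$ be the principal bundle of orthonormal frames of $Q$, $E^+$
and $E^-$, and let $G$ be its compact structure group. Since the connections
are basic, the standard horizontal fields $V_1,\dots,V_q$ and the fundamental
fields form a transverse parallelism for the lifted foliation. By Molino's
theorem \cite[Chapter 4]{Mo}, the leaf closures of such a foliation are the
fibers of a fiber bundle $\widehat M\to X$, and the parallelism projects to
$X$. Thus $X$ is a closed $G$-manifold with $X/G=M/\Fb$, and the $V_i$
together with the orbit directions span $TX$.

A basic section of $E$ is an equivariant vector-valued function on
$\widehat M$ that is constant on leaves. It is therefore an invariant section
of a $G$-bundle over $X$, which we again call $E$. In the same way $Q$ and $c$
descend to $X$, and $D_b^E$ becomes $\sum_i c(e_i)V_i$ plus an invariant
endomorphism. The push-forward of the Riemannian density of $\widehat M$
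matches the $L^2$ norms. We use it to let all operators act on
half-densities, so that adjoints require no further choice of measure.

The strata $M_j$ correspond to the preimages $X_j\subset X$ of the connected
orbit type strata of $X/G$. We number the singular ones so that each union
$X_1\cup\dots\cup X_j$ is closed.

\subsection{Heat supertraces}
Call an operator on a $G$-manifold \emph{admissible} if it is invariant, odd,
formally self-adjoint, of first order, and its symbol is invertible on the
nonzero covectors that annihilate the orbits. Homotopies are through
admissible operators. All kernels, indices and traces refer to invariant
sections.

Let $D$ be admissible on $X$. Adding the Casimir operator of $G$ to $D^2$
gives an elliptic operator that agrees with $D^2$ on invariant sections.
Hence these sections satisfy
\begin{equation}\label{garding}
\|u\|_{H^1}\le C(\|Du\|+\|u\|).
\end{equation}
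As in the elliptic case (see \cite{A}), $D$ is self-adjoint with discrete
spectrum, $\Tr e^{-tD^2}=O(t^{-m})$ for some $m$, and the index of
$D:E^+\to E^-$ is a homotopy invariant given by
\begin{equation}\label{MS}
\ind D=\Str e^{-tD^2}\qquad(t>0).
\end{equation}

On a stratum, an admissible operator induces an elliptic operator on the
quotient manifold. The local heat supertrace of an elliptic operator has an
asymptotic expansion, whose constant term is the \emph{Atiyah--Singer
integrand} \cite[Chapter 1]{Gi2}.

We write $F\equiv F'$ if $F(t)-F'(t)=O(t^m)$ for every $m$ as $t\to0$. The
following lemma is the finite propagation argument of \cite{CGT}.

\begin{lemma}\label{local}
Let $\Delta_1,\Delta_2$ be even nonnegative self-adjoint operators on graded
Hilbert spaces with a common closed graded subspace, and let $g$ be the
projection onto it. Suppose that $\Tr(ge^{-t\Delta_i}g)=O(t^{-m})$ for some
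$m$, and that
\begin{equation}\label{wave}
g\cos(s\sqrt{\Delta_1})g=g\cos(s\sqrt{\Delta_2})g
\end{equation}
for small $|s|$. Then $\Str(ge^{-t\Delta_1}g)\equiv\Str(ge^{-t\Delta_2}g)$.
\end{lemma}

\begin{proof}
In the formula
$e^{-t\Delta}=(4\pi t)^{-1/2}\int e^{-s^2/4t}\cos(s\sqrt\Delta)\,ds$, use an
even cutoff to separate small $|s|$ from the rest. By \eqref{wave} the first
part, compressed by $g$, is the same for both operators. The second part is
$\phi_t(\sqrt\Delta)$, and integration by parts gives
$\sup_x(1+x^2)^N|\phi_t(x)|\equiv0$ for every $N$. The trace hypothesis makes
$g(1+\Delta_i)^{-N}g$ trace class for $N>m$. So the trace norm of
$g\phi_t(\sqrt{\Delta_i})g$ is $\equiv0$.
\end{proof}

Condition \eqref{wave} holds if $g$ is the characteristic function of a
compact invariant set and both $\Delta_i$ extend $D^2$ on the smooth sections
compactly supported in a neighborhood of that set. Indeed,
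$\partial_su=iDu$ is a symmetric hyperbolic system. A smooth solution that
starts near the set stays in the neighborhood for a fixed short time, and its
even part in $s$ solves both wave equations.

\section{Desingularization of the foliation}\label{desing}

\subsection{Desingularized operators}
Let $N_j$ be the normal bundle of $X_j$, and let $r$ denote the length of a
normal vector.

\begin{definition}\label{def}
An admissible operator $D$ on $X$ is \emph{desingularized} if there are
compact invariant sets $\widetilde X_j\subset X_j$, $0\le j\le\ell$, with the
following properties. For $j\ge1$ there are a relatively compact invariant
neighborhood $U_j$ of $\widetilde X_j$ in $X_j$, a number $\eps=\eps_j>0$, and
an equivariant tube $T_j=\{r\le4\eps\}\subset N_j|_{U_j}$ in $X$, on which $E$
is pulled back from $U_j$, such that:
\begin{enumerate}
\item[(D1)] The set $\widetilde X_0$ and the \emph{handles}
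$\cN_j=\{r\le3\eps\}\subset N_j|_{\widetilde X_j}$ cover $X$ and overlap in
sets of measure zero.
\item[(D2)] Near $\overline{T_j}$ we have $D=D_N+D_H$ and $D_ND_H=-D_HD_N$.
Here $D_H$ is the horizontal lift, by an invariant metric connection on $N_j$,
of an admissible operator on the stratum. The operator $D_N$ acts along the
fibers and is admissible for $G_x$ on the fiber over $x$. As a family of
$G_x$-invariant operators, it is locally constant over $X_j/G$ in suitable
orthonormal frames of $N_j$ and $E$.
\item[(D3)] On the \emph{neck} $2\eps\le r\le4\eps$ we have
$D_N=\nu(\partial_r+A)$. Here $\nu$ is an odd unitary endomorphism with
$\nu^2=-1$, and $A$ is a self-adjoint operator on the normal spheres. Both are
independent of $r$, and $\nu$ anticommutes with $A$ and $D_H$.
\end{enumerate}
\end{definition}

We write $\widetilde M_j/\Fb=\widetilde X_j/G$. Thus $\widetilde X_0$ is what
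remains after the singular strata are cut out along cylindrical necks. The
handles fill the holes again, which is why we need no doubles.

\begin{proposition}\label{exist}
Every basic Dirac operator is homotopic to a desingularized operator.
\end{proposition}

The rest of this section is the proof. For closed singular strata and the
product hypothesis of \cite{BKR} it can be skipped; see Theorem \ref{closed}.

\subsection{The model near a stratum}
We keep $Q$, $E$ and $c$ fixed and deform only the covariant derivative, using
a notion familiar from Lie algebroids. A \emph{derivation} is the generator of
a local flow of automorphisms of $(Q,E,c)$ that preserve the metrics and the
grading. A \emph{$Q$-connection} assigns to each section $v$ of $Q$,
equivariantly and $C^\infty(X)$-linearly, a derivation $\nabla_v$. Let $a(v)$
be the underlying vector field. We call $\nabla$ \emph{transverse} if
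$a(Q_x)+T_x(Gx)=T_xX$ for all $x$. Let $\nabla_v$ act on half-densities by the
Lie derivative, and put
\begin{equation}\label{Dnabla}
D(\nabla)=\frac12\sum_i\bigl(c(e_i)\nabla_{e_i}+\nabla_{e_i}c(e_i)\bigr).
\end{equation}
This is independent of the orthonormal frame $e_i$, and it is admissible if
$\nabla$ is transverse. The fields $V_i$ of Section \ref{molino} define a
transverse $\nabla$ for which $D(\nabla)$ has the same symbol as $D_b^E$.

Let $\nabla$ be transverse and let $\Sigma$ be a singular stratum. Decompose
$Q|_\Sigma=N\oplus Q^h\oplus Q^o$ orthogonally, where
\[
Q^o_x=a^{-1}\bigl(T_x(Gx)\bigr),\qquad Q^h_x\oplus Q^o_x=a^{-1}(T_x\Sigma).
\]
By transversality, $a$ identifies $N$ with the normal bundle of $\Sigma$, and
$Q^h$ with the pullback of $T(\Sigma/G)$. In particular, $Q^h$ has local
invariant frames.

A \emph{geodesic} is a curve $v(s)$ in $Q$, over a curve $\gamma$ in $X$, with
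$\dot\gamma=a(v)$ and $\nabla_vv=0$. Geodesics starting in $N$ give an
equivariant tube over any relatively compact invariant open subset of
$\Sigma$. Parallel transport along them identifies $(Q,E,c)$ with its pullback
by the tube projection $\pi$. We let $\mathfrak{so}(Q)$ act on $E$ through the
Clifford algebra, and define the \emph{model} $\nabla^0$ on the tube as
follows.
\begin{itemize}
\item For $w\in Q^o$, put $\nabla^0_w=0$.
\item For $u\in Q^h$, restrict $\nabla_u$ to $\Sigma$ and subtract its
off-diagonal part with respect to $N\oplus Q^h\oplus Q^o$, which lies in
$\mathfrak{so}(Q)$. The flow of the result acts on the total space of $N$ and
on the pulled-back bundles. Its generator is $\nabla^0_u$.
\item Give each fiber $N_x$ the metric $dr^2+\psi(r)^2d\omega^2$, where
$d\omega^2$ is the round metric and $\psi(r)=\eps\psi_1(r/\eps)$. The fixed
function $\psi_1$ is positive on $(0,\infty)$, is the identity near $0$, and
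equals $1$ on $[1,\infty)$. Rescaling the spherical directions identifies the
tangent bundle of the fiber isometrically with $\pi^*N$. For $v\in\pi^*N$, let
$\nabla^0_v$ be the Levi-Civita derivative. It is a directional derivative
plus an element of $\mathfrak{so}(N_x)$, so it acts on $Q$ and $E$.
\end{itemize}

For small $\eps$, \emph{all pointwise convex combinations of $\nabla$ and
$\nabla^0$ are transverse on $r\le8\eps$.} To see this, work over $x\in\Sigma$
and divide by the directions generated by a complement of $\mathfrak g_x$ in
$\mathfrak g$. On $N\oplus Q^h$ the maps $a$ and $a^0$ then have the matrices
$1+O(\eps)$ and $\operatorname{diag}(b,1)+O(\eps)$. Here $b$ is symmetric,
with eigenvalues $1$ and $r/\psi$, and these are bounded above and below by
positive constants independent of $\eps$.

\subsection{Compatibility of the models}
Let $p:T\to B$ be an equivariant submersion from an invariant open subset of
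$X$ to a $G$-manifold with one orbit type. We say that $\nabla$ \emph{splits
along} $p$ if there is an orthogonal decomposition
$Q=Q^v\oplus p^*R^h\oplus p^*R^o$, with $G$-bundles $R^h,R^o$ on $B$, such
that:
\begin{enumerate}
\item[(S1)] For $v\in Q^v$, the field $a(v)$ is tangent to the fibers of $p$,
and $\nabla_v$ annihilates the sections pulled back from $R^h\oplus R^o$.
\item[(S2)] $\nabla_w=0$ for $w\in R^o$.
\item[(S3)] The map $dp\circ a$ descends to an isomorphism from $R^h$ onto a
complement of the orbit directions in $TB$. For each local invariant section
$u$ of $R^h$, the flow of $\nabla_u$ preserves the three summands and
$\nabla|_{Q^v}$.
\end{enumerate}
We call the flows in (S3) \emph{horizontal}. By construction, $\nabla^0$
splits along $\pi$, with $Q^v=\pi^*N$. On $r>\eps$ it also splits along
$(\pi,r)$. Here the radial unit vector $e_r$, which is parallel on the
cylinder, is moved from $Q^v$ to $R^h$, and $\nabla^0_{e_r}=\partial_r$.

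\begin{lemma}\label{persist}
Suppose that a transverse $\nabla$ splits along $p$. Form the tube and the
model $\nabla^0$ of a singular stratum $\Sigma$. Near $\Sigma\cap T$, the
following hold.
\begin{enumerate}
\item Each fiber of the tube lies in a fiber of $p$, and its radius $r$ is
invariant under the horizontal flows.
\item If the invariant function $\theta$ is constant along the horizontal
flows, then $(1-\theta)\nabla+\theta\nabla^0$ splits along $p$ with the same
decomposition, and it agrees with $\nabla$ on $R^h\oplus R^o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Horizontal flows commute with $G$, so they preserve $\Sigma$. Thus $a(R^h)$ is
tangent to $\Sigma$. Projecting to $B$ shows that a vector of $Q^o$ has no
$R^h$ component. With (S2), this gives
\[
N\subset Q^v,\qquad Q^h=(Q^h\cap Q^v)\oplus R^h,\qquad
Q^o=(Q^o\cap Q^v)\oplus R^o
\]
along $\Sigma$. The three pieces of $Q^v$ are defined by $a|_{Q^v}$ and the
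group action, so the horizontal flows preserve them. Hence $\nabla_u$ has no
off-diagonal part for $u\in R^h$.

By (S1), geodesics starting in $N$ stay in $Q^v$ and in one fiber of $p$, and
transport along them is trivial on $R^h\oplus R^o$. The tube, its bundle
identifications, and $\nabla^0|_{Q^v}$ are therefore built inside the fibers
of $p$ from $\nabla|_{Q^v}$ and the three pieces of $Q^v$. The endomorphisms
used in the construction lie in $\mathfrak{so}(Q^v)$. So $\nabla^0$ satisfies
(S1), and the horizontal flows preserve all of these objects. This proves (1).

It also shows that, in the tube, the flow of $\nabla_u$ is the linear lift of
its restriction to $\Sigma$. That lift is the flow of $\nabla^0_u$, so
$\nabla^0=\nabla$ on $R^h$. Both vanish on $R^o$. Conditions (S1)--(S3) now
pass to the combination in (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Fix a smooth $\kappa:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals
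$1$ on $[3/2,\infty)$. We treat $X_1,\dots,X_\ell$ in turn, starting with
$w_1=1$ and $Z_1=X$. Before step $j$ we have a transverse $\nabla$, an
invariant function $w_j$ that vanishes near $X_1\cup\dots\cup X_{j-1}$, and a
closed invariant set $Z_j$ near which $w_j=1$.

The set $X_j\cap\supp w_j$ is compact. Over a neighborhood of it, form the
tube $\pi_j$ and the model $\nabla^0$, with $\eps_j$ small compared with all
earlier choices. Put $\rho_j=r/\eps_j$ on the tube $r\le8\eps_j$, and
$\rho_j=\infty$ elsewhere. Replace $\nabla$ by
$(1-\theta)\nabla+\theta\nabla^0$, and define
\[
\theta=w_j\bigl(1-\kappa(\rho_j/5)\bigr),\qquad w_{j+1}=w_j\kappa(\rho_j),
\qquad Z_{j+1}=Z_j\setminus\{\rho_j<3\},\qquad\widetilde X_j=X_j\cap Z_j .
\]
These functions are smooth, since $w_j$ vanishes near the lateral boundary of
the tube. The linear path from the old $\nabla$ to the new one is transverse.
After the last step put $\widetilde X_0=Z_{\ell+1}$.

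Immediately after step $j$, we have $\nabla=\nabla^0$ near the part
$\rho_j\le4$ of the tube over $\widetilde X_j$. So $\nabla$ splits along
$\pi_j$ near this set, and along $(\pi_j,r)$ near its subset
$2\le\rho_j\le4$. We claim that later steps preserve both splittings and their
horizontal derivations. Near these sets $w_j=1$, so the cutoff of step $k>j$
is a product of functions of $\rho_j,\dots,\rho_k$. The factor
$\kappa(\rho_j)$ is invariant under the horizontal flows of the first
splitting, and equals $1$ near the second set. The other factors are invariant
by Lemma \ref{persist}(1). Lemma \ref{persist}(2) proves the claim by
induction on $k$.

For $i<j$, Lemma \ref{persist}(1) applied to $(\pi_i,r)$ shows that $\rho_i$
is constant on the fibers of $\pi_j$ near $Z_i\cap\{\rho_i=3\}$. For small
$\eps_j$, the set $Z_j$ therefore meets the $j$th tube exactly in the fibers
over $\widetilde X_j$. Hence $Z_j=Z_{j+1}\cup\cN_j$, with overlap in
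$\{\rho_j=3\}$. This gives (D1).

For the final $\nabla$, let $D_N$ and $D_H$ be the terms of \eqref{Dnabla}
that come from $N_j$ and from $Q^h$. For an invariant section $u$ of $Q^h$,
the operator $c(u)$ anticommutes with $D_N$ by (S1), and $\nabla_u$ commutes
with $D_N$ by (S3). So $D_H$ anticommutes with $D_N$. The horizontal flows
supply frames in which $D_N$ is locally constant. A covector on a fiber that
annihilates the $G_x$-orbit extends to one that annihilates the $G$-orbit and
$a(Q^h)$. Transversality therefore makes $D_N$ admissible on the fiber. This
gives (D2).

On the neck put $\nu=c(e_r)$. The second splitting gives
$D_N=\nu\partial_r+D'$, where $D'$ acts on the spheres, is independent of $r$,
and anticommutes with $\nu$. Since $e_r$ is invariant under the horizontal
flows, $\nu$ also anticommutes with $D_H$. So (D3) holds with $A=-\nu D'$.
\end{proof}

\section{The contribution of a singular stratum}\label{contribution}

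Let $D$ be desingularized and fix $j\ge1$. The operator $A$ has discrete
spectrum on the $G_x$-invariant sections over the normal sphere at $x$. By
(D2), its eigenspaces form graded bundles $\cH_\lambda$ of finite rank over
$U_j/G$. Let $\cK_\ge$ be the bundle of invariant solutions of $D_Nu=0$ on the
fibers of $T_j$ with boundary values in $\bigoplus_{\lambda\ge0}\cH_\lambda$.
Define $\cK_>$ in the same way with $\lambda>0$. If the neck is prolonged to
infinity, these are the bounded and the square integrable solutions. Their
rank is finite, as we shall see below.

By (D2) and (D3), $D_H$ commutes with $A$. It therefore induces an elliptic
first order operator $D_{\mathcal V}$ on each of the bundles
$\mathcal V=\cH_\lambda,\cK_\ge,\cK_>$. Let $f$ be the characteristic function
of $\widetilde X_j/G$. Give $D_{\mathcal V}^2$ the Dirichlet condition on
$U_j/G$, let $K_{\mathcal V}$ be its heat kernel, and put
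\begin{gather}
\Theta(\mathcal V;t)=\Str\bigl(fe^{-tD_{\mathcal V}^2}\bigr)
=\int_{\widetilde M_j/\Fb}\str K_{\mathcal V}(t,y,y),\notag\\
\eta_j(t)=\sum_{\lambda>0}\erfc(\lambda\sqrt t)\,\Theta(\cH_\lambda;t),\qquad
h_j(t)=\Theta(\cK_\ge;t)+\Theta(\cK_>;t).\label{etah}
\end{gather}
The odd isomorphism $\nu:\cH_\lambda\to\cH_{-\lambda}$ anticommutes with
$D_H$, so
\begin{equation}\label{odd}
\Theta(\cH_{-\lambda};t)=-\Theta(\cH_\lambda;t),\qquad\Theta(\cH_0;t)=0 .
\end{equation}

\begin{proposition}\label{handle}
We have $\Str\bigl(1_{\cN_j}e^{-tD^2}\bigr)\equiv
\frac12\bigl(-\eta_j(t)+h_j(t)\bigr)$.
\end{proposition}

\begin{proof}
\emph{A boundary problem on the fibers.} On a fiber of $T_j$, let $P$ be $D_N$
acting on the invariant $H^1$ sections with boundary values in
$\bigoplus_{\lambda>0}\cH_\lambda$. Since $\nu\cH_\lambda=\cH_{-\lambda}$, its
adjoint $P^*$ is $D_N$ with boundary values in
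$\bigoplus_{\lambda\ge0}\cH_\lambda$. If $u$ lies in either domain and is
supported in the neck, then
\[
\|D_Nu\|^2=\|\partial_ru\|^2+\|Au\|^2+\langle Au,u\rangle_{r=4\eps},
\]
and the last term is nonnegative. Together with \eqref{garding} in the
interior, this shows that $P$ and $P^*$ control the $H^1$ norm on the fiber.
So $L_1=P^*P$ and $L_2=PP^*$ have discrete spectrum. Separation of variables
on the neck shows that their eigensections are smooth up to the boundary, as
in \cite[\S\S2--3]{APS1}. Their kernels are $\cK_>$ and $\cK_\ge$.

The eigenspaces of $L_i$ form bundles over $U_j/G$. The operator $D_H$ acts on
each of them, because it anticommutes with $D_N$ and preserves the boundary
conditions. Let $\Delta_i$ be the direct sum, over the eigenvalues $\mu$ of
$L_i$, of the operators $\mu+D_H^2$ with the Dirichlet condition on $U_j/G$.
It is a self-adjoint extension of $D^2=D_N^2+D_H^2$ from the interior of
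$T_j$. Its quadratic form is $\|D_Nu\|^2+\|D_Hu\|^2$. On invariant sections
the first term controls the vertical derivatives, and the second then controls
the remaining ones. The min-max principle gives
$\Tr e^{-t\Delta_i}=O(t^{-m})$ for some $m$. The same argument on the sphere
bundle gives
\begin{equation}\label{weyl}
\sum_\lambda e^{-t\lambda^2}\Tr e^{-tD_{\cH_\lambda}^2}=O(t^{-m}).
\end{equation}
In particular, the series for $\eta_j(t)$ converges absolutely.

For $\mu>0$, the map $\mu^{-1/2}D_N$ is an odd unitary isomorphism from the
$\mu$-eigenbundle of $L_1$ to that of $L_2$. It commutes with $f$ and with
$D_H^2$. Hence these eigenbundles cancel, and
\begin{equation}\label{cancel}
\Str(fe^{-t\Delta_1})+\Str(fe^{-t\Delta_2})=h_j(t).
\end{equation}
On $T_j$ write $f=1_{\cN_j}+g$, where $g=f\,1_{\{r>3\eps\}}$. The handle lies
in the interior of $T_j$, so Lemma \ref{local} gives
\begin{equation}\label{interior}
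\Str(1_{\cN_j}e^{-t\Delta_i})\equiv\Str(1_{\cN_j}e^{-tD^2}).
\end{equation}

\emph{The boundary term.} Put $z=4\eps-r$. We compare $\Delta_i$ with the same
boundary problem on the half-cylinder $z\ge0$. On $\cH_\lambda$ this is
$-\partial_z^2+\lambda^2+D_{\cH_\lambda}^2$. The boundary condition is
$\partial_zu=\lambda u$ for $\lambda>0$ and $u=0$ for $\lambda<0$. For
$\lambda=0$ it is the Dirichlet condition if $i=1$ and the Neumann condition
if $i=2$.

In each joint eigenspace of $A$ and $D_H^2$, waves travel in $z$ with speed at
most one. A wave that starts in $z\le\eps$ thus stays in the neck for time
less than $\eps$, and so it solves the wave equation of $\Delta_i$. This gives
\eqref{wave}. The trace hypothesis of Lemma \ref{local} follows from
\eqref{weyl}, since each half-line heat kernel is at most
$(\pi t)^{-1/2}e^{-t\lambda^2}$. We may therefore compute
$\Str(ge^{-t\Delta_i})$ on the half-cylinder.

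For $\lambda>0$, consider the heat kernels of $-\partial_z^2+\lambda^2$ with
the conditions $\partial_zu=\lambda u$ and $u=0$. By \cite[\S2]{APS1}, their
difference on the diagonal is
\[
\frac{e^{-\lambda^2t-z^2/t}}{\sqrt{\pi t}}
-\lambda e^{2\lambda z}\erfc\Bigl(\frac z{\sqrt t}+\lambda\sqrt t\Bigr)
=-\frac12\,\partial_z\Bigl[e^{2\lambda z}
\erfc\Bigl(\frac z{\sqrt t}+\lambda\sqrt t\Bigr)\Bigr].
\]
Its integral over $0\le z\le\eps$ is $\frac12\erfc(\lambda\sqrt t)$, with an
error of at most $e^{-\eps^2/t-\lambda^2t}$. By \eqref{odd} and \eqref{weyl},
\[
\Str(ge^{-t\Delta_i})\equiv\tfrac12\eta_j(t)\qquad(i=1,2).
\]
Substituting this and \eqref{interior} in \eqref{cancel} proves the
proposition.
\end{proof}

\section{The basic index theorem}\label{theorem}

\subsection{The general formula}
For a function with an asymptotic expansion in terms $t^a(\log t)^b$ as
$t\to0$, let $\LIM$ be the constant term. Extend $\LIM$ linearly to all
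functions on $(0,1]$. The theorem holds for every extension, so we need not
assume that individual terms have expansions.

\begin{theorem}[Basic index theorem]\label{main}
Let $D_b^E$ be a basic Dirac operator for a Riemannian foliation of a closed
connected manifold. Then $D_b^E$ is homotopic to a desingularized operator.
For every such operator $D$,
\[
\ind_b(D_b^E)=\int_{\widetilde M_0/\Fb}A_0+\sum_{j=1}^\ell\beta(M_j),\qquad
\beta(M_j)=\frac12\LIM\bigl(-\eta_j(t)+h_j(t)\bigr),
\]
where
\begin{enumerate}
\item $A_0$ is the Atiyah--Singer integrand of the elliptic operator that $D$
induces on $\widetilde M_0/\Fb$;
\item $\eta_j$ and $h_j$ are the sums \eqref{etah} of heat supertraces over
$\widetilde M_j/\Fb$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{exist}. By \eqref{MS}, (D1) and
Proposition \ref{handle},
\[
\ind_b(D_b^E)\equiv\Str\bigl(1_{\widetilde X_0}e^{-tD^2}\bigr)
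+\frac12\sum_{j=1}^\ell\bigl(-\eta_j(t)+h_j(t)\bigr).
\]
By Lemma \ref{local}, the first term may be computed with the induced elliptic
operator on a neighborhood of $\widetilde X_0/G$ in $X_0/G$. It therefore has
an expansion with constant term $\int A_0$. Now apply $\LIM$.
\end{proof}

\subsection{Closed singular strata}
Suppose now that all singular strata are closed, and make the product
assumption of \cite{BKR}. That is, after a homotopy, $E=S\,\widehat\otimes\,E_j$
near $X_j$, and the operator is the graded product of a normal operator $D_N$
and an admissible operator $D_j$ on $E_j\to X_j$. Here $S$ is a graded
Clifford module for $N_j$, and $D_N$ is the Euclidean Dirac operator on the
fibers. The product is formed with compatible invariant connections on $N_j$
and $S$. On $S^+$ we have
\[
D_N=Z\bigl(\partial_r+r^{-1}D_j^S\bigr),\qquad Z=c(e_r),
\]
where $D_j^S$ is self-adjoint and elliptic on the unit sphere.

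Let $\cE_\lambda\to X_j$ be the $G$-bundle of all $\lambda$-eigensections of
$D^S_j$. Let $A_j^\lambda$ be the Atiyah--Singer integrand of the operator
that $D_j\otimes\cE_\lambda$ induces on the closed manifold $M_j/\Fb$, and put
\[
I_j(\lambda)=\ind(D_j\otimes\cE_\lambda)=\int_{M_j/\Fb}A_j^\lambda .
\]
If $X_j$ has codimension one, then $D_j^S=0$. In this case we read $\cE_0$ as
the virtual bundle $S^+-S^-$, and count $h$ accordingly.

To desingularize, replace $r^{-1}$ by $\psi(r)^{-1}$ and take adjoints for the
fiber metric $dr^2+\psi^2d\omega^2$. Choose $\psi>0$ constant near
$[2\eps,4\eps]$ and equal to $r$ near $0$ and for $r\ge5\eps$. Linear
interpolation of $\psi$ is a homotopy. Outside $r<3\eps$, the result is the
desingularization of \cite[\S4.2]{BKR}, up to the naming of the radii.

\begin{theorem}\label{closed}
Under these assumptions, \eqref{index} holds with
\begin{equation}\label{closedbeta}
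\beta(M_j)=\frac12\Bigl(-\sum_{\lambda\ne0}\sgn(\lambda)\,|\lambda|^{-s}
I_j(\lambda)\Big|_{s=0}+I_j(0)\Bigr).
\end{equation}
The series continues meromorphically in $s$ and is regular at $s=0$.
\end{theorem}

\begin{proof}
Let $\psi_0$ be the value of $\psi$ on the neck. Conditions (D1)--(D3) hold
with $\widetilde X_j=U_j=X_j$ and
\[
\nu=\begin{pmatrix}0&-Z^*\\Z&0\end{pmatrix},\qquad
A=\frac1{\psi_0}\begin{pmatrix}D_j^S&0\\0&-ZD_j^SZ^*\end{pmatrix}.
\]
Since $X_j/G$ is closed, each $\Theta$ is an index. In particular,
$\Theta(\cH_{\lambda/\psi_0};t)=I_j(\lambda)-I_j(-\lambda)$.

Let $k$ be the codimension of $X_j$ and let $F'=1/\psi$. For
$\phi\in\cE_\lambda$, the corresponding solutions of $D_Nu=0$ are
$e^{-\lambda F}\phi$ in $S^+$ and $\psi^{1-k}e^{\lambda F}Z\phi$ in $S^-$.
Boundedness at $r=0$ requires $\lambda\le0$ in the first case and
$\lambda\ge k-1$ in the second. The boundary condition of $\cK_\ge$ requires
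$\lambda\ge0$ and $\lambda\le0$, respectively. For $k\ge2$ only $\lambda=0$ in
$S^+$ remains, and these bounded solutions extend smoothly over the origin.
For $k=1$ the smooth solutions are the constants in $S$. In both cases
$\cK_>=0$ and $h_j(t)=I_j(0)$.

The normal sphere bundle consists of principal orbits, so its quotient by $G$
is a closed manifold. On it, $\mathcal A=A-\nu D_H$ is a self-adjoint elliptic
operator on the even sections. Let $\gamma$ be the grading of $S$. Then
$\gamma\nu D_H$ anticommutes with $\mathcal A$ and is injective on the
orthogonal complement of $\ker D_H$, so the spectrum of $\mathcal A$ is
symmetric there. On $\ker D_H$ we have $\mathcal A=A$, and $\nu$ identifies the
even part of $\cH_{-\lambda}$ with the odd part of $\cH_\lambda$. It follows
that
\[
\eta_j(t)=\sum_{0\ne\mu\in\operatorname{spec}\mathcal A}
\sgn(\mu)\erfc(|\mu|\sqrt t),
\]
and that the series in \eqref{closedbeta} is $\psi_0^{-s}$ times the eta
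function of $\mathcal A$. The eta function of a self-adjoint elliptic
differential operator on a closed manifold is meromorphic and regular at zero
\cite{APS3,Gi1}. The heat expansion of
$\Tr(\mathcal Ae^{-t\mathcal A^2})$ gives an expansion of $\eta_j(t)$, and
\[
\int_0^\infty t^{s/2-1}\erfc(|\mu|\sqrt t)\,dt
=\frac{2\,\Gamma((s+1)/2)}{s\sqrt\pi}\,|\mu|^{-s}
\]
identifies its constant term with the eta invariant. Apply Theorem \ref{main}.
\end{proof}

We now compare this with \eqref{printed}. Transport along $X_j$ carries an
irreducible isotropy representation $\tau$ to a finite number $n_\tau$ of
isotropy types. The bundle $W^\tau$ of \cite[\S3.4]{BKR} is a particular
$G$-bundle on $X_j$ that contains exactly these types. Let $\cE_\lambda^\tau$
and $D_j^{S,\tau}$ be the parts of $\cE_\lambda$ and $D_j^S$ that belong to
them. We read the sum in \eqref{printed} as running over all irreducible
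$\tau$, so that each such group of types occurs $n_\tau$ times.

\begin{corollary}\label{recover}
In the setting of Theorem \ref{closed}, formula \eqref{printed} is correct for
$M_j$ provided that, for all $\lambda$ and $\tau$,
\begin{equation}\label{prop}
\ind(D_j\otimes\cE_\lambda^\tau)=
\frac{\rank\cE_\lambda^\tau}{\rank W^\tau}\,\ind(D_j\otimes W^\tau).
\end{equation}
This holds if $M_j$ is a single leaf closure, if $M_j/\Fb$ has odd dimension,
or if each $\cE^\tau_\lambda$ is a multiple of $W^\tau$ in
$K_G(X_j)\otimes\mathbb Q$.
\end{corollary}

\begin{proof}
We have $I_j(\lambda)=\sum_\tau n_\tau^{-1}\ind(D_j\otimes\cE^\tau_\lambda)$.
Only the finitely many $\tau$ whose duals occur in $E_j$ contribute. Insert
\eqref{prop} in \eqref{closedbeta}. Since $\rank\cE_\lambda^\tau$ is the
multiplicity of $\lambda$ for $D_j^{S,\tau}$, and
$\ind(D_j\otimes W^\tau)=\int A_j^\tau$, the result is \eqref{printed}.

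The $K$-theoretic condition implies \eqref{prop} because the index is
additive. That condition holds on a single orbit, where both bundles are
multiples of the homogeneous bundle defined by $\tau$. On a closed manifold of
odd dimension, every elliptic differential operator has index zero.
\end{proof}

\section{Two foliations given by suspension}\label{examples}

\subsection{A counterexample with a curved normal bundle}\label{curved}
Fix $p\ge2$ and $\zeta=e^{2\pi i/p}$. Let $M$ be the mapping torus of the
isometry $[z_0:z_1:z_2]\mapsto[\zeta z_0:z_1:z_2]$ of $\mathbb{CP}^2$,
foliated by the suspension flow. Basic sections are the
$\mathbb Z_p$-invariant sections on $\mathbb{CP}^2$, so we may compute with
$X=\mathbb{CP}^2$ and $G=\mathbb Z_p$. The basic Dolbeault operator has index
$1$.

The singular strata are the point $[1:0:0]$ and the line $L=\{z_0=0\}$. Both
are closed and have complex normal bundles. The product assumption holds with
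$S=\Lambda^{0,*}N$ and with $D_j$ the Dolbeault operator of the stratum.
Curved normal bundles of this kind are explicitly allowed in
\cite[\S4.3]{BKR}. By Corollary \ref{recover}, formulas \eqref{printed} and
\eqref{closedbeta} agree at the point.

Along $L$ we have $N=\mathcal O(1)$, $S^+=\mathbb C$ and
$D^S=i\partial_\theta$. The eigenvalue $\lambda\in\mathbb Z$ has eigenfunction
$e^{-i\lambda\theta}$, so $\cE_\lambda=N^\lambda$. The group acts trivially on
$E_j=\Lambda^{0,*}L$. By the Riemann--Roch theorem, $I(\lambda)=\lambda+1$ if
$p$ divides $\lambda$, and $I(\lambda)=0$ otherwise. With $\zeta_R$ the
Riemann zeta function, Theorem \ref{closed} gives
\[
\beta(L)=\frac12\Bigl(-2\sum_{m\ge1}(pm)^{1-s}\Big|_{s=0}+1\Bigr)
=\frac12-p\,\zeta_R(-1)=\frac12+\frac p{12}.
\]
In \eqref{printed}, only the trivial $\tau$ contributes, and $W^\tau$ is the
trivial line bundle \cite[\S10.1.2]{BKR}. The spectrum of $D^{S,\tau}$ is
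$p\mathbb Z$, so $\eta=0$ and $h=1$, while $\int_LA^\tau=1$. Thus
\eqref{printed} gives $\beta(L)=\frac12$. \emph{The formula of \cite{BKR}
therefore yields $1-p/12$ instead of the index $1$.}

The failure can also be seen without our theorem. Use one
$U(1)\times U(2)$-invariant desingularization for all $p$. Then
$\int A_0=C/p$, with $C$ independent of $p$. The term of the isolated point is
the average over $g\in\mathbb Z_p$ of $\frac12(h_g-\eta_g)$, the equivariant
invariants of $D^S$ on $S^3$. For $g\ne1$, the equivariant
Atiyah--Patodi--Singer theorem \cite{Do} on the capped ball identifies this
with the holomorphic fixed point number $(1-g)^{-2}$. These numbers sum to
$-(p-1)(p-5)/12$. If $C'$ denotes the term for $g=1$, then \eqref{index} and
\eqref{printed} would give
\[
1=\frac{C+C'}p-\frac{(p-1)(p-5)}{12p}+\frac12\qquad\text{for all }p\ge2,
\]
which is impossible for large $p$. The missing term $p/12$ cancels exactly the
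part that grows with $p$.

\subsection{Incident strata}\label{incident}
Suspend the action of $\mathbb Z_2\times\mathbb Z_2$ on a flat $2$-torus by
the two coordinate reflections, and take the de Rham operator. The leaf space
is a square. The procedure of \cite[\S4.2]{BKR} first replaces each corner by
a flat cylinder with coordinates $(r,\theta)$, on which the operator has the
form $Z(\partial_r+B)$. It then allows any homotopy that makes the operator a
product near the edges.

Such a homotopy may add a term $Z\phi$, where $\phi(r,\theta)$ is a real
function on the cylinder. Take $\phi$ supported close to an edge but not
touching it, and independent of $r$ near the new boundary face. Where $\phi$
is supported, the two Laplacians differ by $2\partial_r\phi$, up to
conjugation by $Z$. So $\int A_0$ changes by a nonzero multiple of the
integral of $\phi$ over that face, while no term of \eqref{printed} changes.

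Thus, when singular strata are incident, a formula for general
desingularizations has to record what the later homotopies do to the earlier
necks. In Theorem \ref{main}, they become part of the operator $A$.

\end{document}
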